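\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Forcing}{\operatorname{Forcing}}
\newcommand{\drivers}{\operatorname{drivers}}

\begin{document}

\title{Convexity of the String Equation and the Continuum Limit of Toda Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Gaussian weight perturbed by a monomial of degree $2\nu$, Ercolani, McLaughlin and Pierce showed that the coefficients in the large $N$ expansion of the logarithm of the Hermitian matrix partition function are governed by a continuum limit of the Toda hierarchy, and they described these coefficients as functions of the coupling. We give a short proof of their results. It includes the existence of the expansion for every nonnegative coupling, and it uses neither Riemann--Hilbert problems nor loop equations. The string equation prescribes the gradient of a convex function, and this forces the recurrence coefficients to follow its formal solution to all orders. A telescoping identity carries the expansion over to the partition function. The same identity gives the planar coefficient, and shows in a few lines that the coefficients of genus at least two are rational in the planar recurrence coefficient.
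\end{abstract}
\maketitle

\section{Motivation and Background}

Fix an integer $\nu\ge 2$ and let
\[
V(\lambda)=\tfrac12\lambda^2+t\lambda^{2\nu},\qquad t\ge 0 .
\]
Up to a factor independent of $t$, the partition function of $k\times k$ Hermitian matrices with weight $\exp(-N\Tr V(M))$ is
\begin{equation}\label{Z}
Z_N^{(k)}(t)=\int_{\mathbb R^k}\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{j=1}^k e^{-NV(\lambda_j)}\,d\lambda_j .
\end{equation}
Its logarithm has an asymptotic expansion whose coefficients $e_g$ count maps of genus $g$. Ercolani, McLaughlin and Pierce \cite{EMP} derived differential equations for the $e_g$ from the Toda lattice, solved them by quadratures, and located the singularities of the solutions. Our purpose is to prove their main results, Theorems 2.1--2.5 of \cite{EMP}, by elementary means.

\subsection{Graphical Enumeration}

Take $n$ labelled vertices, each with $2\nu$ labelled and cyclically ordered half-edges. Let $\kappa_g(n)$ be the number of pairings of the half-edges which produce a connected map of genus $g$. Such a map has $(\nu-1)n+2-2g$ faces, so $\kappa_g(n)=0$ unless this number is positive. Wick's formula for Gaussian cumulants \cite{BIZ} states that
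\begin{equation}\label{wick}
\Big(-\frac{d}{dt}\Big)^n\log Z_N^{(N)}(t)\Big|_{t=0}=\sum_{g\ge0}\kappa_g(n)N^{2-2g},\qquad n\ge1 .
\end{equation}
This is an exact identity with finitely many terms. It gives no information on large $N$ at fixed $t>0$.

\subsection{The Asymptotic Expansion and Earlier Work}

Bessis, Itzykson and Zuber \cite{BIZ} computed the expansion by inserting a smooth ansatz into the string equation for the recurrence coefficients of orthogonal polynomials. The existence of the expansion was proved by Riemann--Hilbert methods in \cite{EM,BI}, and by loop equations in \cite{BG}. The argument of \cite{EMP} starts from an extension of the theorem of \cite{EM}, and it obtains $e_0$ by a separate calculation with the equilibrium measure. Later treatments through the string equation, such as \cite{AMM,E2,BGH}, also take the existence of the expansion from Riemann--Hilbert analysis. Ercolani \cite{E1} proved that $e_g$ is rational in the planar recurrence coefficient for $g\ge2$, which settles a conjecture of \cite{EMP}. Finer structure, with further references, can be found in \cite{GXYZ}.

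The proof below has two steps. The first is a stability estimate for the string equation (Proposition \ref{stable}), which justifies the ansatz of \cite{BIZ} directly. The second is an exact formula for the first derivative of $\log Z_N^{(k)}$ in terms of the recurrence coefficients with index near $k$ (Lemma \ref{local}). The differential equations then follow by comparing coefficients. Apart from \eqref{wick}, we quote only basic facts on orthogonal polynomials and Lagrange inversion. The classical endpoint equation for the equilibrium measure appears once, to interpret the answer.
\medskip

{\bf Remark} Several of the ideas have earlier sources. The positivity of the Jacobian of the string equation in logarithmic variables is due to Magnus \cite{M1,M2}, who used it to prove Freud's conjecture for even powers; see also \cite{Dam}. For a \emph{fixed} weight, complete expansions were deduced from the recurrence in \cite{MNZ,BMN}. Localizing the inverse of a positive band matrix by polynomial approximation is the method of \cite{DMS}. We combine this method with Magnus's positivity to treat the varying weight $e^{-NV}$, and we have not found that argument in the literature. The reflection which removes odd powers of $1/N$ is used in \cite{BI}, and the formal solution of the string equation is treated in \cite{BIZ,AMM}. Lemma \ref{local} is a first order relative of the second order identity of Bleher and Its \cite{BI}, and we claim no novelty for it. A first order equation is played against a second order one, to exclude transcendental terms, in the treatment of triangulations in \cite{GXYZ}. $\Box$

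\subsection{Outline}

Section 2 states the results. Section 3 proves that the expansions exist. Section 4 derives the two hierarchies of differential equations. Section 5 solves them and works out the cases $g=0$ and $g=1$.

\section{Results}

Put $c_\nu=2\nu\binom{2\nu-1}{\nu-1}$. For $s\le0$ let $z_0(s)$ be the unique root in $(0,1]$ of
\begin{equation}\label{z0}
z_0=1+c_\nu s z_0^{\nu},
\end{equation}
and set
\[
q=\nu-(\nu-1)z_0,\qquad \A=\mathbb Q[z_0,q^{-1}] .
\]
Since $q\ge1$, every element of $\A$ is an analytic function of $s$ near $(-\infty,0]$.

The symbol $\sim$ denotes a complete asymptotic expansion: the error after any number of terms is of the order of the next power. Derivatives at $t=0$ are one-sided.

\begin{thm}\label{T1}
There are functions $e_g$, analytic near $[0,\infty)$, such that, with $x=k/N$,
\begin{equation}\label{expansion}
\log\frac{Z_N^{(k)}(t)}{Z_N^{(k)}(0)}\sim\sum_{g\ge0}k^{2-2g}e_g(x^{\nu-1}t),\qquad N\to\infty,
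\end{equation}
uniformly for $(x,t)$ in compact subsets of $(0,\infty)\times[0,\infty)$. The expansion may be differentiated in $t$ any number of times, and $e_g(t)=\sum_{n\ge1}\kappa_g(n)(-t)^n/n!$ near $t=0$. With $z=z_0(-t)$,
\begin{gather}
e_0(t)=\eta(z-1)(z-r)+\tfrac12\log z,\qquad \eta=\frac{(\nu-1)^2}{4\nu(\nu+1)},\quad r=\frac{3(\nu+1)}{\nu-1},\label{e0}\\
e_0'(t)=\frac1{\nu+1}\binom{2\nu-1}{\nu-1}z^\nu\big((\nu-1)z-(\nu+1)\big),\qquad
\kappa_0(n)=c_\nu^n\frac{(\nu n-1)!}{((\nu-1)n+2)!}.\label{e0b}
\end{gather}
The equilibrium measure of $V/x$ is supported on $[-\beta,\beta]$, where $\beta^2=4xz_0(-x^{\nu-1}t)$.
\end{thm}

Let $\W$ be the set of walks from $1$ to $-1$ with $2\nu$ steps $\pm1$. Such a walk has $\nu+1$ downward steps, and $\ell_m$ denotes its position after the $m$th of these. For $\xi\le0$ let $b_k^2(\xi)$ be the recurrence coefficients of the monic polynomials orthogonal for $\exp(-\lambda^2/2+2\xi\lambda^{2\nu})$. As we recall in Section \ref{exact}, they solve the Toda equations of level $2\nu$,
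\begin{equation}\label{todab}
\frac12\frac{db_k^2}{d\xi}=\sum_{\W}\Big(\prod_{m=1}^{\nu+1}b^2_{k+\ell_m+1}-\prod_{m=1}^{\nu+1}b^2_{k+\ell_m}\Big),\qquad b_k^2(0)=k,
\end{equation}
where $b_k^2=0$ for $k\le0$.

\begin{thm}\label{T2}
Uniformly for $s=2k^{\nu-1}\xi$ in compact subsets of $(-\infty,0]$,
\[
b_k^2\sim k\sum_{g\ge0}z_g(s)k^{-2g},\qquad k\to\infty,
\]
where $z_0$ is given by \eqref{z0} and $z_g(0)=0$ for $g\ge1$. Put $f_g(s,w)=w^{1-2g}z_g(w^{\nu-1}s)$ and $f=\sum_g k^{-2g}f_g$. Then, as formal series evaluated at $w=1$,
\begin{equation}\label{scheme}
f_s=c_\nu f^\nu f_w+\sum_{g\ge1}k^{-2g}F_g^{(\nu)},\qquad
F_g^{(\nu)}=\sum_{\mu}d_\mu f^{\nu+1-\rho}\prod_{i=1}^{\rho}\frac{\partial_w^{\mu_i}f}{\mu_i!},
\end{equation}
and this scheme, with the initial values, determines all the $z_g$. Here $\mu=(\mu_1,\dots,\mu_\rho)$ runs over the partitions of $2g+1$ into $\rho\le\nu+1$ parts. If $r_j$ of the parts equal $j$, then
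\begin{gather}
d_\mu=\frac1{\prod_j r_j!}\sum_{1\le i_1<\dots<i_\rho\le2\nu}[y^{\nu+1-\rho}]\big(\Pi_2(y)-\Pi_1(y)\big),\label{d}\\
\Pi_a(y)=\sum_{\sigma\in S_\rho}\ \prod_{m=1}^{\rho}\Big(i_m+a-2\sum_{j\le m}(1+y_j\partial_{y_j})\Big)^{\mu_{\sigma(m)}}\ \prod_{j=1}^{\rho+1}(1+y_j)^{i_j-i_{j-1}-1}\bigg|_{y_1=\dots=y_{\rho+1}=y},\notag
\end{gather}
with $i_0=0$ and $i_{\rho+1}=2\nu+1$.
\end{thm}

For $g\ge1$ the coefficient of $k^{-2g}$ in \eqref{scheme} is the linear equation
\begin{equation}\label{zode}
z_g'=c_\nu\,\partial_w(f_0^\nu f_g)\big|_{w=1}+\Forcing_g .
\end{equation}
The term $\Forcing_g$ collects all remaining contributions, and it involves only the $z_h$ with $h<g$.

A function of $z_0$ is of class \emph{iir} in the sense of \cite{EMP} if it is obtained, by finitely many sums, products and integrations, from rational functions with poles only at $0$ and $\nu/(\nu-1)$. This class contains $\A$, $\log z_0$ and $\log q$.

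\begin{thm}\label{T3}
For $g\ge1$ one has $z_g\in z_0(z_0-1)\A$ and $\Forcing_g\in z_0^{\nu+1}\A$. In particular both are functions of $z_0$ alone, of class iir. Moreover,
\begin{equation}\label{zint}
z_g=\frac{z_0^{2-2g}}{\nu-(\nu-1)z_0}\int_1^{z_0}\frac{\nu-(\nu-1)y}{c_\nu y^{\nu+3-2g}}\Forcing_g(y)\,dy .
\end{equation}
\end{thm}

\begin{thm}\label{T4}
Put $G_g(w)=w^{2-2g}e_g(-w^{\nu-1}s)$. For every $g\ge0$,
\begin{equation}\label{eode}
G_g''(1)=\drivers_g:=-\sum_{n=1}^{g}\frac{2}{(2n+2)!}G_{g-n}^{(2n+2)}(1)+[k^{-2g}]\log\sum_{h\ge0}z_h(s)k^{-2h}.
\end{equation}
\end{thm}

\begin{thm}\label{T5}
\begin{enumerate}
\item Each $e_g(-s)$ is of class iir in $z_0$, with singularities only at $0$ and $\nu/(\nu-1)$. More precisely, $e_0$ is given by \eqref{e0},
\[
e_1(-s)=-\tfrac1{12}\log\big(\nu-(\nu-1)z_0\big),\qquad\text{and}\qquad e_g(-s)\in\A\quad\text{for } g\ge2 .
\]
Also $\drivers_0=\log z_0$, and $\drivers_g\in\A$ for $g\ge1$.
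\item Let $s<0$, and put $a=2-2g$, $b=1-2g$ and $\tau=(y-1)/(c_\nu sy^\nu)$. For every $g\ge0$,
\begin{equation}\label{eint}
e_g(-s)=\frac1{\nu-1}\int_1^{z_0}\Big(\tau^{\frac{b}{\nu-1}}-\tau^{\frac{a}{\nu-1}}\Big)\frac{\nu-(\nu-1)y}{y(y-1)}\drivers_g(y)\,dy+Ks^{\frac{2g-1}{\nu-1}} .
\end{equation}
For $g\ne1$ this can be written
\begin{equation}\label{eint2}
e_g(-s)=\frac{\drivers_g(z_0)}{ab}+\int_1^{z_0}\Big(\frac1a\tau^{\frac{a}{\nu-1}}-\frac1b\tau^{\frac{b}{\nu-1}}\Big)\frac{d\drivers_g}{dy}\,dy+Ks^{\frac{2g-1}{\nu-1}} .
\end{equation}
The last term is absent unless $n=(2g-1)/(\nu-1)$ is a positive integer, and then $K=\kappa_g(n)/n!$.
\end{enumerate}
\end{thm}

{\bf Remark} The theorems are numbered as in \cite{EMP}. The rationality statements go beyond that paper and are due to Ercolani \cite{E1}. Of the two integration constants in \cite{EMP}, one is always zero and the other is $K$. We have corrected three slips in the arXiv text. The factor $1/(\nu+1)$ in \eqref{e0b} is missing there, although it is required by \eqref{e0}. The terms of \eqref{eint2} which contain $\drivers_g$ are printed with the opposite sign, although the example $g=0$ is computed with the present sign. Finally, for $g=1$ and $\nu=2$ the integral in \eqref{eint} must be supplemented by $Ks=s$. $\Box$

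\section{The String Equation and the Complete Expansion}

In this section we prove the existence statements of Theorems \ref{T1} and \ref{T2}. We write
\[
s=-t,\qquad \eps=\frac1N,\qquad D=s\frac{\partial}{\partial s},\qquad \theta=(\nu-1)D,\qquad \Phi_k=\log\frac{Z_N^{(k)}(t)}{Z_N^{(k)}(0)} .
\]
All estimates are uniform for $s$ in a fixed interval $[-T,0]$.

\subsection{Exact Identities}\label{exact}

Let $p_n$ be the orthonormal polynomials for $e^{-NV}$, and let $h_n$ be the squared norms of the monic ones. We use the standard facts \cite{Sz}
\[
\lambda p_n=a_{n+1}p_{n+1}+a_np_{n-1},\qquad R_n:=a_n^2=h_n/h_{n-1},\qquad Z_N^{(k)}=k!\,h_0\cdots h_{k-1},
\]
with $R_n=0$ for $n\le0$. Let $J$ be the symmetric matrix of multiplication by $\lambda$ in the basis $(p_n)$, and put
\[
P_n=a_n(J^{2\nu-1})_{n,n-1},\qquad Q_n=a_na_{n+1}(J^{2\nu})_{n+1,n-1},\qquad P_0=Q_0=0 .
\]
Give a walk with steps $\pm1$ a factor $R_m$ for each step from $m$ to $m-1$. Then $P_n$ is the total weight of the $\binom{2\nu-1}{\nu-1}$ walks of length $2\nu-1$ from $n$ to $n-1$. Likewise $Q_n=\sum_{\W}\prod_mR_{n+\ell_m+1}$ is the total weight of the $\binom{2\nu}{\nu+1}=c_\nu/(\nu+1)$ walks of length $2\nu$ from $n+1$ to $n-1$. Thus $P_n$ and $Q_n$ are homogeneous polynomials with positive coefficients, of degrees $\nu$ and $\nu+1$.

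Integrating $(p_np_{n-1}e^{-NV})'$ over $\mathbb R$ gives $n/a_n=NV'(J)_{n,n-1}$. This is the \emph{string equation}
\begin{equation}\label{string}
R_n-2\nu sP_n=n\eps,\qquad n\ge0 .
\end{equation}
The $s$-derivative of a monic polynomial has lower degree, so
\begin{equation}\label{dh}
\partial_s\log h_n=N(J^{2\nu})_{n,n}=N(P_n+P_{n+1}).
\end{equation}
The $(n,n-1)$ entry of $JJ^{2\nu}=J^{2\nu}J$, multiplied by $a_n$, reads
\begin{equation}\label{PQ}
R_n(P_{n+1}-P_{n-1})=Q_n-Q_{n-1},\qquad n\ge1 .
\end{equation}
Together, \eqref{dh} and \eqref{PQ} give the Toda equation
\begin{equation}\label{toda}
\partial_sR_n=NR_n(P_{n+1}-P_{n-1})=N(Q_n-Q_{n-1}).
\end{equation}
For $N=1$ and $s=2\xi$ this is \eqref{todab}.

\begin{lem}\label{local}
For $k\ge1$,
\begin{equation}\label{loc}
2\nu D\Phi_k=N^2\Big(\tfrac12R_k(R_{k+1}+R_{k-1})-\nu s(Q_k+Q_{k-1})\Big)-k^2 .
\end{equation}
\end{lem}

\begin{proof}
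Put $U_n=R_nR_{n+1}-2\nu sQ_n$. Subtract \eqref{string} at $n-1$ from \eqref{string} at $n+1$ and multiply by $R_n$. By \eqref{PQ} the result is $U_n-U_{n-1}=2\eps R_n$. Since $U_0=0$, we get $U_k+U_{k-1}=2\eps\sum_{n=0}^{k-1}(R_n+R_{n+1})$. Now \eqref{dh} and \eqref{string} give
\[
2\nu D\Phi_k=N\sum_{n=0}^{k-1}\big(R_n+R_{n+1}-(2n+1)\eps\big)=\tfrac12N^2(U_k+U_{k-1})-k^2 .\qedhere
\]
\end{proof}

\subsection{The Formal Solution}

For a function $f$ of $w$, let $P[f](w)$ and $Q[f](w)$ be obtained from $P_n$ and $Q_n$ by replacing each $R_{n+\ell}$ with $f(w+\ell\eps)$. We expand these in powers of $\eps$ by Taylor's formula.

Reflect a walk by $m\mapsto2n-1-m$ and reverse its direction. This replaces $R_{n+\ell}$ by $R_{n-\ell}$ in its weight. It permutes the walks in $P_n$, and it exchanges those in $Q_n$ with those in $Q_{n-1}$. Therefore
\begin{equation}\label{parity}
P[f](w),\qquad Q[f](w)+Q[f](w-\eps),\qquad \eps^{-1}\big(Q[f](w)-Q[f](w-\eps)\big)\qquad\text{are even in }\eps .
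\end{equation}

From \eqref{z0} we have
\begin{equation}\label{calc}
c_\nu sz_0^\nu=z_0-1,\qquad 1-\nu c_\nu sz_0^{\nu-1}=\frac q{z_0},\qquad z_0'=\frac{c_\nu z_0^{\nu+1}}q,\qquad Dz_0=\frac{z_0(z_0-1)}q .
\end{equation}
In particular $D$ maps $\A$ into $z_0\A$. We also use the scaling rule
\begin{equation}\label{scale}
\partial_w\big[w^a\varphi(w^{\nu-1}s)\big]=w^{a-1}\big((\theta+a)\varphi\big)(w^{\nu-1}s).
\end{equation}

\begin{lem}\label{formal}
There are $z_g\in z_0(z_0-1)\A$, $g\ge1$, such that the formal series
\[
f=\sum_{g\ge0}\eps^{2g}f_g,\qquad f_g=w^{1-2g}z_g(w^{\nu-1}s),
\]
satisfies $f-2\nu sP[f]=w$ for $w>0$ and $s\le0$.
\end{lem}

\begin{proof}
Odd orders vanish by \eqref{parity}. At order zero the equation is $f_0-c_\nu sf_0^\nu=w$, which is \eqref{z0}. At order $\eps^{2g}$ it says that $(1-\nu c_\nu sf_0^{\nu-1})f_g$ is a certain rational linear combination of products
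\[
s\prod_{i=1}^{\nu}\partial_w^{j_i}f_{h_i},\qquad h_i<g,\quad \sum_i(2h_i+j_i)=2g .
\]
By induction and \eqref{scale}, each product equals $w^{1-2g}\psi(w^{\nu-1}s)$ with $\psi\in sz_0^\nu\A=(z_0-1)\A$. Dividing by $1-\nu c_\nu sf_0^{\nu-1}=(q/z_0)(w^{\nu-1}s)$ gives $f_g$ in the required form.
\end{proof}

\subsection{Stability}

The next proposition contains all the analysis in the paper.

\begin{prop}\label{stable}
For every $G\ge0$, uniformly for $|n-N|\le N/8$,
\[
R_n=\sum_{g=0}^{G}\eps^{2g}f_g(s,n\eps)+O(\eps^{2G+1}).
\]
\end{prop}

\begin{proof}
Call the sum $r_n$, and let $I=\{n:|n-N|\le N/2\}$. We take $N$ large, and $C$ denotes constants depending only on $\nu$, $T$ and $G$. By Lemma \ref{formal} and Taylor's theorem,
\begin{equation}\label{residual}
r_n+2\nu tP_n(r)=n\eps+O(\eps^{2G+2}),\qquad n\in I .
\end{equation}
Since $f_0>0$, we have $1/C\le r_n\le C$ on $I$. The same bounds hold for $R_n$. Indeed, \eqref{string} and $t\ge0$ give $R_n\le n\eps$ for all $n\ge0$. Every monomial of $P_n$ contains $R_n$, so $P_n\le CR_n$ on $I$, and \eqref{string} then gives $R_n\ge1/C$.

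For $u\in\mathbb R^I$ let $J(u)$ be the finite symmetric tridiagonal matrix with zero diagonal and entries $J(u)_{n,n-1}=e^{u_n/2}$, $n\in I$. Consider
\[
H(u)=\Tr V(J(u))=\sum_{n\in I}e^{u_n}+t\Tr J(u)^{2\nu}.
\]
The last trace is a sum over closed walks. Each walk contributes the exponential of a linear form in at most $\nu$ consecutive variables, and this is a convex function of $u$. Hence the Hessian of $H$ is at least $\operatorname{diag}(e^{u_n})$, and its $(m,n)$ entry vanishes when $|m-n|\ge\nu$. Differentiating the trace gives, for $n$ at distance at least $\nu$ from the ends of $I$,
\begin{equation}\label{grad}
\frac{\partial H}{\partial u_n}=e^{u_n}+2\nu tP_n(e^u).
\end{equation}

Take $u=\log R$ and $v=\log r$ on $I$, and put
\[
\delta=u-v,\qquad A=\int_0^1\operatorname{Hess}H(v+\tau\delta)\,d\tau,\qquad \gamma=A\delta=\nabla H(u)-\nabla H(v).
\]
By \eqref{string}, \eqref{residual} and \eqref{grad}, we have $|\gamma_n|\le C\eps^{2G+2}$ for $|n-N|\le N/4$. The entries of $u$ and $v$ are bounded, so the symmetric band matrix $A$ has bounded entries and $A\ge1/C$. Thus $\Lambda^{-1}\le A\le\Lambda$ for some $\Lambda>1$ independent of $N$ and $s$. The band matrix $B=1-A/\Lambda$ has norm at most $1-\Lambda^{-2}$ on $\ell^2(I)$. Iterating $\delta=B\delta+\gamma/\Lambda$ gives
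\[
\delta=B^m\delta+\Lambda^{-1}\sum_{j=0}^{m-1}B^j\gamma .
\]
Choose $m=\lfloor N/(8\nu)\rfloor$. If $|n-N|\le N/8$ and $j<m$, the $n$th entry of $B^j\gamma$ involves only those $\gamma_i$ with $|i-N|\le N/4$. We may replace the other $\gamma_i$ by zero and take $\ell^2$ norms. This yields
\[
|\delta_n|\le C\sqrt N\,\big((1-\Lambda^{-2})^m+\eps^{2G+2}\big)=O(\eps^{2G+1}).
\]
Since $R_n=r_ne^{\delta_n}$, the proposition follows.
\end{proof}

Rescaling $\lambda$ by $\sqrt k$ shows that $b_k^2(\xi)=kR_k$, where $R_k$ is taken at $N=k$ and $s=2k^{\nu-1}\xi$. As $G$ is arbitrary, the case $n=N$ of the proposition is the expansion in Theorem \ref{T2}.

\subsection{The Partition Function}\label{partition}

Call a quantity \emph{local} if it is a fixed polynomial in $s$, $N$ and finitely many of the $R_{N+\ell}$. By Proposition \ref{stable}, a local quantity $X$ has a uniform expansion in powers of $\eps$. It is found by substituting the Taylor series of $f(s,1+\ell\eps)$ for $R_{N+\ell}$. By \eqref{toda}, $\partial_sX$ is again local. Integrating the expansion of $\partial_sX$ in $s$ and comparing with that of $X$, we see that the former is the termwise derivative of the latter. So \emph{the expansion of a local quantity may be differentiated any number of times}.

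By Lemma \ref{local}, the quantity $X=2\nu D\Phi_N$ is local. By \eqref{parity} its expansion has the form $\sum_gN^{2-2g}u_g(s)$. All $w$-derivatives of the $f_h$ at $w=1$ lie in $z_0\A$, and $sz_0^{\nu+1}\in\A$. Hence \eqref{loc} shows that $u_g\in\A$. Since $X$ vanishes at $s=0$, so does each $u_g$, and
\[
\partial_s\Phi_N(s)=\frac1{2\nu}\int_0^1X'(\tau s)\,d\tau,\qquad \Phi_N(0)=0 .
\]
It follows that $\Phi_N\sim\sum_gN^{2-2g}E_g(s)$, together with all $s$-derivatives, where $E_g$ is defined by
\begin{equation}\label{first}
2\nu DE_g=u_g\in\A,\qquad E_g(0)=0 .
\end{equation}
The functions $E_g$ are analytic near $(-\infty,0]$. We set $e_g(t)=E_g(-t)$.

The substitution $\lambda\mapsto\sqrt x\,\lambda$ in \eqref{Z} shows that $\Phi_k$ is unchanged when $(N,s)$ is replaced by $(k,x^{\nu-1}s)$. This proves \eqref{expansion}. Comparing its derivatives at $t=0$ with \eqref{wick} gives $E_g^{(n)}(0)=\kappa_g(n)$.

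\section{Continuum Toda Equations}

\subsection{The Hierarchy for $z_g$}

Here we complete the proofs of Theorems \ref{T2} and \ref{T3}. Both sides of \eqref{toda} at $n=N$ are local. Therefore, at $w=1$,
\[
f_s=\frac1\eps\sum_{\W}\Big(\prod_{m=1}^{\nu+1}f\big(w+(\ell_m+1)\eps\big)-\prod_{m=1}^{\nu+1}f(w+\ell_m\eps)\Big).
\]
Expand each factor by Taylor's formula. By \eqref{parity}, only terms with an odd total number $2g+1$ of derivatives survive. Grouping them by the orders $\mu_1,\dots,\mu_\rho$ of the differentiated factors gives \eqref{scheme}, with $k=N$ and
\[
d_\mu=\frac1{\prod_jr_j!}\sum_{\W}\ \sum_{m_1,\dots,m_\rho\ \mathrm{distinct}}\Big(\prod_i(\ell_{m_i}+1)^{\mu_i}-\prod_i\ell_{m_i}^{\mu_i}\Big).
\]
For $g=0$ this is $(\nu+1)|\W|=c_\nu$.

To obtain \eqref{d}, let the $\rho$ chosen downward steps occur at times $i_1<\dots<i_\rho$, and let $\sigma$ record which part of $\mu$ is assigned to each. The other steps fill $\rho+1$ gaps, of lengths $i_j-i_{j-1}-1$. The coefficient of $\prod_jy_j^{n_j}$ in $\prod_j(1+y_j)^{i_j-i_{j-1}-1}$ counts the fillings with $n_j$ downward steps in the $j$th gap, and we need $\sum_j n_j=\nu+1-\rho$. The $m$th chosen step then ends at height $i_m+1-2\sum_{j\le m}(1+n_j)$. Since $y_j\partial_{y_j}$ multiplies that monomial by $n_j$, this is \eqref{d}.

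At order zero the scheme reads $(1-(\nu-1)c_\nu sz_0^\nu)z_0'=c_\nu z_0^{\nu+1}$. The first factor equals $q\ge1$ along our solution, so the equation is nonsingular and determines $z_0$ from $z_0(0)=1$.

Now let $g\ge1$. Lemma \ref{formal} gives $z_g\in z_0(z_0-1)\A$. The term $\Forcing_g$ is a rational linear combination of products of $\nu+1$ factors $\partial_w^jf_h|_{w=1}\in z_0\A$, so it lies in $z_0^{\nu+1}\A$. By \eqref{calc} and \eqref{scale}, equation \eqref{zode} becomes
\[
qz_g'=c_\nu z_0^\nu\Big(1-2g+\frac\nu q\Big)z_g+\Forcing_g,
\qquad\text{that is,}\qquad
\frac{d}{dz_0}\big(qz_0^{2g-2}z_g\big)=\frac{q\,\Forcing_g}{c_\nu z_0^{\nu+3-2g}} .
\]
Since $z_g=0$ at $z_0=1$, integration gives \eqref{zint}. In particular the scheme determines $z_g$.

\subsection{The Hierarchy for $e_g$}

The product formula for $Z_N^{(k)}$, together with $R_N=1$ at $s=0$, gives
\[
\Phi_{N+1}-2\Phi_N+\Phi_{N-1}=\log R_N .
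\]
By \eqref{expansion}, $\Phi_{N+\ell}\sim\sum_gN^{2-2g}G_g(1+\ell\eps)$ for $\ell=0,\pm1$. The coefficient of $\eps^{2g}$ on the left is therefore $\sum_{n=0}^g\frac2{(2n+2)!}G_{g-n}^{(2n+2)}(1)$. On the right we use $R_N\sim\sum_hz_h\eps^{2h}$. This proves Theorem \ref{T4}.

\section{Fine Structure of the Asymptotic Partition Function}

In this section we prove Theorem \ref{T5} and the rest of Theorem \ref{T1}. By \eqref{scale},
\begin{equation}\label{Gm}
G_h^{(m)}(1)=\prod_{i=0}^{m-1}(\theta+2-2h-i)\,E_h ,
\end{equation}
so that \eqref{eode} takes the form
\begin{equation}\label{euler}
(\theta+2-2g)(\theta+1-2g)E_g=\drivers_g .
\end{equation}

\subsection{Singularities of $e_g$}

By \eqref{first}, $\theta E_h\in\A$ for every $h$. We show by induction on $g\ge1$ that $\drivers_g\in\A$, and that $E_g\in\A$ if $g\ge2$.

The logarithmic term in $\drivers_g$ is a polynomial over $\mathbb Q$ in the ratios $z_h/z_0\in\A$. The other terms are multiples of \eqref{Gm} with $h<g$ and $m\ge4$. If $h\le1$, the operator in \eqref{Gm} contains the factor $\theta$, so the term lies in $\A$. If $h\ge2$, it lies in $\A$ by the induction hypothesis. Hence $\drivers_g\in\A$. Now \eqref{euler} gives
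\[
(2-2g)(1-2g)E_g=\drivers_g-(\theta+3-4g)\,\theta E_g\in\A ,
\]
and the constant on the left is nonzero for $g\ge2$. This proves Theorem \ref{T5}(1), apart from the formulas for $e_0$ and $e_1$, which are derived below.

\subsection{Determining $e_g$ from the Drivers}

Let $a=2-2g$ and $b=1-2g$. By \eqref{euler}, the coefficient of $s^n$ in $\drivers_g$ is
\[
\big((\nu-1)n+a\big)\big((\nu-1)n+b\big)\frac{\kappa_g(n)}{n!},\qquad n\ge1,
\]
and there is no constant term. The first factor is the number of faces, and the second is one less. So the coefficient vanishes unless $(\nu-1)n+b\ge1$. Consequently the integral
\begin{equation}\label{green}
\frac1{\nu-1}\int_0^1\Big(\tau^{\frac b{\nu-1}}-\tau^{\frac a{\nu-1}}\Big)\drivers_g\big(z_0(\tau s)\big)\frac{d\tau}\tau
\end{equation}
converges and is analytic in $s$ near $(-\infty,0]$. Since $a-b=1$, the integration divides the coefficient of $s^n$ by $((\nu-1)n+a)((\nu-1)n+b)$. It therefore reproduces every term in the Taylor series of $E_g$ except the one that counts maps with a single face, which is $Ks^{(2g-1)/(\nu-1)}$.

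By analytic continuation, $E_g$ is the sum of \eqref{green} and this term for all $s\le0$. The substitution $y=z_0(\tau s)$ and \eqref{calc} give \eqref{eint}. For $g\neq1$, one integration by parts gives \eqref{eint2}, because the boundary terms at $\tau=0$ vanish and $1/b-1/a=1/(ab)$.

\subsection{Example: $g=0$}

At leading order $R_{N+\ell}$ is $z_0$, and $Q_N$ and $Q_{N-1}$ are $c_\nu z_0^{\nu+1}/(\nu+1)$. So \eqref{loc} and \eqref{calc} give
\[
2\nu DE_0=z_0^2-\frac{2\nu}{\nu+1}z_0(z_0-1)-1=\frac{(z_0-1)\big(\nu+1-(\nu-1)z_0\big)}{\nu+1}.
\]
Dividing by $s=(z_0-1)/(c_\nu z_0^\nu)$ gives the formula for $e_0'$. Dividing instead by $Dz_0$ gives
\[
\frac{dE_0}{dz_0}=\frac{q\big(\nu+1-(\nu-1)z_0\big)}{2\nu(\nu+1)z_0}=\frac1{2z_0}+\eta(2z_0-1-r),
\]
which integrates to \eqref{e0}.

Lagrange inversion applied to \eqref{z0} gives $[s^n]\log z_0=\frac{c_\nu^n}{n}\binom{\nu n-1}{n-1}$. By \eqref{euler}, $(\theta+2)(\theta+1)E_0=\log z_0$. Dividing the coefficient by $((\nu-1)n+2)((\nu-1)n+1)$ yields the formula for $\kappa_0(n)$.

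Finally, since $V$ is even and convex, the equilibrium measure of $V/x$ is supported on the interval $[-\beta,\beta]$ determined by
\[
\frac1{2\pi}\int_{-\beta}^{\beta}\frac{\lambda V'(\lambda)\,d\lambda}{\sqrt{\beta^2-\lambda^2}}=x
\]
\cite[Section IV.1]{ST}. The left side equals $\beta^2/4+c_\nu t(\beta^2/4)^\nu$, so $\beta^2/(4x)$ solves \eqref{z0} at $s=-x^{\nu-1}t$. Theorem \ref{T1} is proved.

\subsection{Example: $g=1$}

In this subsection a prime on a function of $(s,w)$ denotes $\partial_w$. Eliminating $P_{N\pm1}$ between \eqref{string} and \eqref{toda} gives $2\nu D\log R_N=N(R_{N+1}-R_{N-1})-2$. With $v=f_1/f_0$, the first two orders of this identity are
\begin{equation}\label{two}
\nu Df_0=f_0(f_0'-1),\qquad \nu Dv=(f_0v)'+\tfrac16f_0''' .
\end{equation}
These equations are obtained at $w=1$. They hold for all $w>0$ by \eqref{scale}, and so does \eqref{eode} when its terms are rescaled in the same way.

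We check the known formula $v=L''/12$, where $L=\log f_0'$ (compare \cite{AMM}). Differentiating the first equation in \eqref{two} gives $\nu DL=f_0'-1+f_0L'$. Differentiating twice more, and using $f_0'L'=f_0''$, gives
\[
\nu DL''=(f_0L'')'+2f_0''' .
\]
So $L''/12$ solves the second equation in \eqref{two}. The difference $v-L''/12$ has the form $\sum_{n\ge0}\alpha_ns^nw^{(\nu-1)n-2}$ and solves the homogeneous equation. Since $f_0=w+O(s)$, a first nonzero coefficient would satisfy $\nu n\alpha_n=((\nu-1)n-1)\alpha_n$, which is impossible. Hence $v=L''/12$.

The first two equations of \eqref{eode} now read $G_0''=\log(f_0/w)$ and
\[
G_1''=v-\tfrac1{12}G_0^{(4)}=\tfrac1{12}\Big(\log\frac{wf_0'}{f_0}\Big)'' .
\]
By \eqref{calc}, $wf_0'/f_0$ is $1/q$ evaluated at $w^{\nu-1}s$. Therefore $Y=E_1+\frac1{12}\log q$ satisfies $\theta(\theta-1)Y=0$, is analytic at $s=0$, and vanishes there. For $\nu>2$ this forces $Y=0$. For $\nu=2$ it forces $Y$ to be a multiple of $s$. In that case $\frac1{12}\log q=-s+O(s^2)$, while $E_1=s+O(s^2)$ because exactly one of the three pairings at a four-valent vertex has genus one. So again $Y=0$, and Theorem \ref{T5} is proved.

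\section{Conclusions}

Theorems \ref{T1}--\ref{T5} have been derived from the string and Toda equations at finite $N$. In comparison with \cite{EM,EMP,E1}:
\begin{enumerate}
\item The Riemann--Hilbert analysis is replaced by Proposition \ref{stable}. This needs only the recurrence coefficients with index comparable to $N$, so the question of uniformity at small index does not arise.
\item The calculation of $e_0$ from the equilibrium measure is replaced by the leading term of \eqref{loc}.
\item The singularities of $z_g$ and $e_g$ are found without integrating any differential equation. The string equation determines $z_g$ algebraically, and \eqref{first} and \eqref{euler} together do the same for $e_g$ when $g\ge2$.
\end{enumerate}

The stability argument depends on $V$ being even with nonnegative coefficients. It does not recover the general theorem of \cite{EM}, which allows odd terms and small couplings of either sign. The function $H$ remains convex for any number of nonnegative even couplings, which includes the two-time illustration at the end of \cite{EMP}, but we have not written out that extension.

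\end{document}
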